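\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Independence of scale limits in permutation classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bevan showed that the limits of a sequence of permutations can be prescribed independently at infinitely many scales. We determine exactly which limits can be so prescribed when a pattern is forbidden, by proving that in a proper permutation class all behaviour that persists over many scales comes from iterated substitution. A class admits two independent limits if and only if it contains every separable permutation. Otherwise, its members look like tiered permutons at all but a bounded number of scales. We also settle Bevan's two questions and two conjectures on scale limits.
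\end{abstract}

\section{Introduction}

This paper concerns the way in which pattern densities depend on the scale at which they are measured. For $\sigma\in S_n$ and $K\subseteq[n]$, write $\sigma(K)$ for the pattern formed by the entries in the positions $K$. The \emph{width} of $K$ is $\max K-\min K+1$. For $\pi\in S_k$, let $\rho(\pi,\sigma)$ be the proportion of $k$-sets $K$ with $\sigma(K)=\pi$, and let $\rho_r(\pi,\sigma)$ be the same proportion among $k$-sets of width at most $r$. Widths are rounded down, and a proportion of an empty family is taken to be zero.

We use the terminology of Bevan~\cite{Bevan}. Write $f\ll g$ if $f/g\to0$. A \emph{scaling function} satisfies $1\ll f(n)\ll n$ and $f(n)\le n$. A sequence $(\sigma_j)$ with $|\sigma_j|\to\infty$ \emph{converges at scale $f$} to the vector $\Xi$ if $\rho_{f(|\sigma_j|)}(\pi,\sigma_j)\to\Xi_\pi$ for all $\pi$, and $\Xi$ is then a \emph{scale limit}. If the limit is $\Xi$ for every scaling function, the sequence is \emph{scalably convergent} and $\Xi$ is a \emph{scalable limit}.

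Borga and Penaguiao~\cite{BP} proved that the local and global limits of a sequence do not constrain each other. Bevan~\cite{Bevan} used iterated substitution to show that arbitrary scale limits can be prescribed along any countable set of scaling functions totally ordered by $\ll$. He also posed four problems about the nature of these limits. (The terms are recalled in Section~\ref{sectNotions}.)
\begin{itemize}
\item[(Q1)] Is every scale limit represented by a random permuton? Which random permutons arise?
\item[(Q2)] Is every scalable limit represented by a random tiered permuton? Which of these arise?
\item[(C1)] Conjecture: $\Gamma$-random sequences converge scalably to $\Gamma$ itself only if $\Gamma$ is tiered.
\item[(C2)] Conjecture: for every permuton $\Gamma$, $\Gamma$-random sequences are scalably convergent.
\end{itemize}

A \emph{permutation class} $\C$ is a set of permutations closed under taking patterns. It is \emph{proper} if it omits some permutation, as does the class $\Av(\tau)$ of permutations avoiding $\tau$. We call a set of scale limits \emph{independent in $\C$} if, whenever one of its members is assigned to each function in a countable set of scaling functions totally ordered by $\ll$, some sequence in $\C$ has all the assigned limits.

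Our main result is a converse to Bevan's construction, valid in every proper class. At all but a bounded number of dyadic scales, a permutation in the class looks like a few randomly interleaved horizontal tiers, whose contents can be substituted into themselves indefinitely without leaving the class (Theorem~\ref{thmStructure}). From this we obtain a necessary and sufficient condition for a set of scale limits to be independent in $\Av(\tau)$, for every $\tau$ (Theorem~\ref{thmIndep}).

The boundary between independence and rigidity is formed by the \emph{separable} permutations, which are those built from a single point by direct sums $\oplus$ and skew sums $\ominus$. If $\sigma$ avoids a separable pattern of length $\ell$, then it has $O(\ell^2k^3/\eps^3)$ critical scales, however long it is. Between consecutive critical scales, its densities of length-$k$ patterns stay within $\eps$ of those of one random tiered permuton (Theorem~\ref{thmSep}). Although (Q1) and (Q2) have negative answers and both conjectures fail as stated, we find the correct statement in each case. In particular, the assertions in (Q2) and (C2) hold in a class exactly when it omits a separable permutation, which is also exactly when no two limits are independent in it (Theorem~\ref{thmDich}).

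The closest earlier results that we know concern global limits. Coregliano and Malliaris~\cite{CM1} proved that every limit of a hereditary graph class has a clique or independent set of positive measure if and only if the class omits a cograph. In~\cite{CM2} they related closure under substitution to persistence in subsets of positive measure. Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite{GHKP} showed that the fibres of a pattern-avoiding permuton consist of boundedly many atoms. Separability of the avoided pattern also governs the $k$-server bounds of Berendsohn, Kozma and Opler~\cite{BKO}. Our proofs combine the Marcus--Tardos theorem~\cite{MT} with an increment argument like that in the regularity lemma for words~\cite{APP}, and a substitution argument in the spirit of~\cite{APS,CM1}.

In the next section we reinterpret scale limits in terms of windows. In Section~\ref{sectScale} we identify the random and deterministic permutons that represent scale limits, and give the counterexamples. Section~\ref{sectClasses} contains the results on classes, followed by two examples.

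\section{Notions of convergence}\label{sectNotions}

\subsection{Permutons and strips}

A \emph{permuton} $\Gamma$ is a probability measure on $[0,1]^2$ with uniform marginals; see~\cite{BFW} for a survey. The pattern of $k$ independent points with law $\Gamma$ is a \emph{$\Gamma$-random permutation}, and $\rho(\pi,\Gamma)$ is the probability that it equals $\pi$. A \emph{$\Gamma$-random sequence} consists of one such permutation of each length, and assertions about it are understood almost surely. If $\Gamma$ is itself random, we first sample $\Gamma$ and then the points. A random permuton $\Gamma$ \emph{represents} $\Xi$ if $\Xi_\pi=\E\rho(\pi,\Gamma)$ for all $\pi$.

We use the following facts from~\cite{HKMRS}. Permutons form a compact metrisable space, in which convergence is equivalent to convergence of all pattern densities. Each $\sigma\in S_n$ has an associated permuton $\mu_\sigma$, whose length-$k$ densities are within $k^2/n$ of those of $\sigma$. A $\Gamma$-random permutation tends in probability to $\Gamma$ as its length grows, uniformly in $\Gamma$. In addition, expected pattern densities determine the law of a random permuton, and their convergence is equivalent to convergence in distribution~\cite{BBFGMP}.

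For an interval $I\subseteq[0,1]$ of positive length, the \emph{strip} $\Gamma_I$ is obtained by conditioning $\Gamma$ on $I\times[0,1]$ and making the marginals uniform by monotone changes of coordinates. It depends continuously on $(\Gamma,I)$. A random permuton is \emph{strip-invariant} if $\Gamma_I$ has the same law as $\Gamma$ for every $I$.

A permuton is \emph{tiered} if the square can be divided, up to a null set, into at most countably many horizontal tiers, in each of which the mass is spread uniformly over the tier or along one of its diagonals. For a sample from a tiered permuton, the pattern is independent of the set of horizontal coordinates. So tiered permutons are strip-invariant.

\subsection{Windows}

A \emph{window} of $\sigma$ is a pattern $\sigma(I)$ with $I$ an interval. Let $\omega_r(\pi,\sigma)$ be the mean density of $\pi$ in the windows of length $r$. For a permuton, let $\omega_\delta(\pi,\Gamma)$ be the mean of $\rho(\pi,\Gamma_{[x,x+\delta]})$ over $x\in[0,1-\delta]$. The densities $\omega_r$ and $\rho_r$ differ, but asymptotically they carry the same information.

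\begin{prop}\label{propWindow}
Suppose $1\ll r_j\ll|\sigma_j|$. Then $\rho_{r_j}(\pi,\sigma_j)$ converges for all $\pi$ if and only if $\omega_{r_j}(\pi,\sigma_j)$ converges for all $\pi$. The limits are then $\Xi_\pi$ and $\E\rho(\pi,\Gamma)$ respectively, where $\Gamma$ is a random permuton, and $\Xi$ and the law of $\Gamma$ determine each other.
\end{prop}

We call $\Gamma$ the \emph{window permuton} of $\Xi$, and the numbers $\E\rho(\pi,\Gamma)$ its \emph{window densities}.

\begin{proof}
Write $n=|\sigma_j|$ and $r=r_j$. For $\pi\in S_k$ with $k\ge2$, let $K$ be a uniform $k$-set of width at most $r$, and consider the measure
\[
B\mapsto\P\big[\sigma_j(K)=\pi\text{ and }\operatorname{width}(K)/r\in B\big]
\]
on $[0,1]$. Pass to a subsequence along which each of these converges weakly, to $\nu_\pi$ say, and along which a uniform window of length $r$ converges in distribution to some $\Gamma$. Put $\Xi_\pi=\nu_\pi[0,1]$. By compactness, it is enough to show that $\Xi$ and the law of $\Gamma$ determine each other.

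There are asymptotically $nr^{k-1}/(k-1)!$ choices for $K$, so $\sum_{\pi\in S_k}\nu_\pi=(k-1)v^{k-2}\,dv$. Away from the ends of $[n]$, a set of width $vr$ lies in about $(s-v)_+r$ intervals of length $sr$. Hence, for any interval $I$ of length $s$,
\begin{equation}\label{eqStrip}
\E\rho(\pi,\Gamma_I)=ks^{-k}\int(s-v)_+\,\nu_\pi(dv).
\end{equation}
For $m\ge k$, such a set extends to the right to an $m$-set of width at most $r$ in about $((1-v)r)^{m-k}/(m-k)!$ ways. There are about $((1-v)r)^{m-k+1}/(m-k+1)!$ ways to choose both such an extension and an interval of length $r$ containing it. Let
\[
A_m(\pi)=\binom{m-1}{k-1}\int(1-v)^{m-k}\,\nu_\pi(dv).
\]
Summing over those $\varphi\in S_m$ whose first $k$ entries form $\pi$, we obtain
\begin{equation}\label{eqMoments}
\sum_\varphi\Xi_\varphi=A_m(\pi),\qquad \sum_\varphi\E\rho(\varphi,\Gamma)=A_{m+1}(\pi).
\end{equation}
A measure on $[0,1]$ is determined by its moments, and $\nu_\pi$ has no atom at $1$. So each of $\Xi$ and the law of $\Gamma$ determines the measures $\nu_\pi$, and is determined by them.
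\end{proof}

\subsection{Convergence at every scale}

We need two ways of producing scalably convergent sequences.

\begin{prop}\label{propSample}
Let $\Gamma$ be a permuton and $(\sigma_n)$ a $\Gamma$-random sequence. Almost surely, for all $\pi$ and all scaling functions $f$,
\[
\omega_{f(n)}(\pi,\sigma_n)-\omega_{f(n)/n}(\pi,\Gamma)\to0.
\]
So $(\sigma_n)$ is almost surely scalably convergent if $\lim_{\delta\to0}\omega_\delta(\pi,\Gamma)$ exists for all $\pi$, and otherwise it almost surely is not.
\end{prop}

\begin{proof}
Let $|\pi|=k\le r\le n/2$. Deleting a sample point removes one window of length $r$, and changes at most $r$ others by one point each. So moving a sample point changes $\omega_r(\pi,\sigma_n)$ by $O(k/n)$. By McDiarmid's inequality and the Borel--Cantelli lemma, $\omega_r-\E\omega_r\to0$ almost surely, uniformly in $r$.

Choose a window uniformly, and let $a<b$ be the horizontal coordinates of the two points adjacent to it, using $0$ or $1$ at the ends. Given $a$ and $b$, the window is $\Gamma_{[a,b]}$-random. If $1\ll r\ll n$, the law of $a$ is within $o(1)$ of uniform in total variation, and $(b-a)n/r\to1$ in probability. Since $|\rho(\pi,\Gamma_I)-\rho(\pi,\Gamma_{I'})|\le k|I\triangle I'|/|I|$, we get $\E\omega_r(\pi,\sigma_n)=\omega_{r/n}(\pi,\Gamma)+o(1)$.

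The last assertion follows from Proposition~\ref{propWindow}, since $f(n)/n$ can be made to run slowly through any given positive null sequence.
\end{proof}

\begin{prop}\label{propChoose}
Let $\Gamma$ be a random permuton, and let $\sigma_j$ be random permutations of lengths $n_j\to\infty$. Suppose that for each $\pi$ and $\eps>0$,
\[
\P\big[\,|\omega_r(\pi,\sigma_j)-\E\rho(\pi,\Gamma)|>\eps\,\big]=O\big((r/n_j)^{1/32}\big),
\]
uniformly in $j$ and in $|\pi|\le r\le n_j/2$. Then one can choose a value of each $\sigma_j$ so that the sequence is scalably convergent, with window permuton $\Gamma$.
\end{prop}

\begin{proof}
For each $\pi$ and $m\ge1$, consider the events above with $\eps=1/m$, for those $r\le\delta_{\pi,m}n_j$ of the form $\lfloor(1+1/m)^e\rfloor$ with $e\in\mathbb N$. Their probabilities are bounded by a geometric series. So we can choose $\delta_{\pi,m}>0$, independently of $j$, to make the total over all $\pi$ and $m$ less than $1$. Take a value of $\sigma_j$ for which none of these events occurs. The other values of $r$ are covered by the bound $|\omega_r-\omega_{r'}|=O(|\pi|(r'-r)/r)$ for $r\le r'\le n_j/2$, which follows by comparing windows with the same left end.
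\end{proof}

\section{Scale limits and permutons}\label{sectScale}

Our first theorem identifies the random permutons asked for in (Q1). It also shows that every random tiered permuton represents a scalable limit.

\begin{thm}\label{thmRandom}
For a random permuton $\Gamma$, the following are equivalent:
\textup{(a)} $\Gamma$ represents a scale limit;
\textup{(b)} $\Gamma$ represents a scalable limit;
\textup{(c)} $\Gamma$ is strip-invariant.

Moreover, a scale limit can be represented only by its window permuton, and every scalable limit is so represented.
\end{thm}

\begin{proof}
Let $\Xi$ have window permuton $\Gamma$, and let $\pi\in S_k$ with $k\ge2$.

Suppose first that some random permuton represents $\Xi$. Asymptotically, a uniform $(k+1)$-set of width at most $r$ consists of a uniform position and $k$ independent positions among the next $r$. Deleting one of its elements at random gives
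\[
\Xi_\pi=\sum_{\varphi\in S_{k+1}}\Xi_\varphi\,\rho(\pi,\varphi)=\frac{k}{k+1}\,\Xi_\pi+\frac1{k+1}\,\E\rho(\pi,\Gamma).
\]
So $\Gamma$ represents $\Xi$. By \eqref{eqMoments}, $A_m(\pi)=\Xi_\pi$ for all $m\ge k$. The measure $\Xi_\pi(k-1)v^{k-2}\,dv$ gives these same values, so it equals $\nu_\pi$. Now \eqref{eqStrip} gives $\E\rho(\pi,\Gamma_I)=\Xi_\pi$ for every $I$. Thus (a) implies (c).

Suppose next that $\Xi$ is a scalable limit. The window permuton at scale $sf$ is $\Gamma_{[0,s]}$, so \eqref{eqStrip} does not depend on $s$. Multiplying by $s^k$ and differentiating twice gives $\nu_\pi=\E\rho(\pi,\Gamma)(k-1)v^{k-2}\,dv$. Hence $\Gamma$ represents $\Xi$.

It remains to prove that (c) implies (b). Let $\Gamma$ be strip-invariant. Conditioning on adjacent points, as in Proposition~\ref{propSample}, shows that each window of a $\Gamma$-random permutation is $\Gamma$-random. We construct permutations satisfying the hypothesis of Proposition~\ref{propChoose}.

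Let $n=2^{j^2}$. For $i\le j$, divide $[n]$ into \emph{$i$-blocks} of length $b_i=2^{-i^2}n$. Start with the identity and perform stages $i=1,\dots,j$. At stage $i=2^h+e$, where $0\le e<2^h$, let $R_i$ be the $(e+1)$th of $2^h$ equal intervals dividing $[n]$. In each $i$-block inside $R_i$, rearrange the entries to form a $\Gamma$-random permutation, using an independent copy of $\Gamma$ each time.

Given $r\le n/2$, choose $i$ with $2^{-i(i+1)}<r/n\le2^{-i(i-1)}$. We may assume that $i$ is large. Both $b_{i+1}/r$ and $r/b_{i-1}$ are $O(2^{-i})$. Stages after the $i$th move entries only within $(i+1)$-blocks, so together they change $\omega_r(\pi,\cdot)$ by $O(k^22^{-i})$. Stage $i$ changes it by $O(1/i)$, since $|R_i|<2n/i$.

Consider the permutation just before stage $i$. All but a proportion $O(2^{-i})$ of its windows lie in a single $(i-1)$-block. That block was last rearranged at a stage $i'>i/4$, so such a window is a window of one of the inserted permutations, and is $\Gamma$-random. The inserted permutations are independent, and each accounts for a proportion $O(2^{-i^2/16})$ of these windows. So the mean density of $\pi$ in these windows has expectation $\E\rho(\pi,\Gamma)$ and variance $O(2^{-i^2/16})=O((r/n)^{1/32})$. Chebyshev's inequality completes the proof.
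\end{proof}

\begin{example}\label{exLayers}
Let $\sigma_j$ be the direct sum of $j$ decreasing permutations of length $j$. At scale $\sqrt n$, the window permuton is a sum of two decreasing parts, divided at a uniform point. The window density of $21$ is $2/3$, whereas $\Xi_{21}=1/2$. So no random permuton represents this limit, which answers (Q1).
\end{example}

We turn to deterministic permutons. Let $U_+$ and $U_-$ be disjoint open subsets of $(0,1)$, and let $Y$ be uniform on $[0,1]$. If $Y$ lies in a component $(a,b)$ of $U_+$, put $X=(Y-a)/(b-a)$. If it lies in a component $(a,b)$ of $U_-$, put $X=(b-Y)/(b-a)$. Otherwise, choose $X$ uniformly and independently. We call the law of $(X,Y)$ a \emph{paintbox permuton}. Keeping only finitely many components shows that it is a limit of tiered permutons, so it is strip-invariant.

These objects are due to Jacka and Warren~\cite{JW} and Gnedin and Olshanski~\cite{GO}; see also Makarychev~\cite{Mak}. Their mixtures are known to describe the random orders in which all sets of $k$ positions have the same pattern distribution. We show that they also arise from convergence at a single scale.

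\begin{thm}\label{thmPaint}
For a permuton $\Gamma$, the following are equivalent:
\textup{(a)} $\Gamma$ represents a scale limit;
\textup{(b)} a $\Gamma$-random sequence almost surely converges scalably to $\Gamma$;
\textup{(c)} $\Gamma$ is a paintbox permuton.
The paintbox permutons form the closure of the set of tiered permutons.
\end{thm}

\begin{proof}
By Theorem~\ref{thmRandom} and Proposition~\ref{propSample}, both (a) and (b) are equivalent to the closed condition that $\Gamma_I=\Gamma$ for all $I$. We assume this condition and prove (c).

Let $(X,Y)$ have law $\Gamma$, and put $g_y(x)=\P[Y\le y\mid X=x]$. These functions increase with $y$, and $\int g_y=y$. So they form a compact subset $\mathcal G$ of $L^1[0,1]$ that is totally ordered by almost everywhere comparison. Since $\Gamma_I=\Gamma$, restricting a member of $\mathcal G$ to an interval and rescaling its domain gives another member.

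Let $g\in\mathcal G$. Shrinking the interval to a Lebesgue point $x$ shows that the constant $g(x)$ belongs to $\mathcal G$. It is comparable with $g$, so it is the essential infimum or supremum of $g$. Thus $g$ takes at most two values. Also, $g$ and $g(\cdot+s)$ are comparable on $[0,1-s]$. The same inequality holds along a sequence $s\to0$, so the distributional derivative of $g$ has one sign, and $g$ is monotone.

Hence a nonconstant $g$ has a single step, between values $a<b$ say. By restriction we can move the step to any point of $(0,1)$. The resulting functions have every integral in $(a,b)$, so they are precisely the $g_y$ with $a<y<b$. Therefore the set of $y$ with $g_y$ nonconstant is a disjoint union of such intervals. Put an interval in $U_+$ if its steps go down, and in $U_-$ if they go up. For all other $y$ we have $g_y\equiv y$. The paintbox permuton of $(U_+,U_-)$ has these same functions $g_y$, so it equals $\Gamma$.
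\end{proof}

So (C1) is true once limits of tiered permutons are allowed. They are needed: if $U_+$ is dense and has measure $1/2$, the permuton has a nonzero absolutely continuous part but no uniform tier. In contrast, (Q2) and (C2) fail substantially, even for separable permutations.

\begin{example}\label{exRec}
Give the $n-1$ gaps between consecutive positions independent uniform labels in $[0,1]$ and independent fair signs $\oplus$ or $\ominus$. Define a separable permutation $\sigma_n$ by splitting at the gap with the greatest label, according to its sign, and continuing recursively on each side.

The distances between consecutive elements of a uniform $k$-set $K$ are exchangeable, so the greatest labels in the $k-1$ stretches between them are in uniformly random order. Hence $\sigma_n(K)$ has the law of $\sigma_k$, and there is a random permuton $\Gamma$ with $\E\rho(\pi,\Gamma)=\P[\sigma_k=\pi]$. This is the recursive separable permuton of F\'eray and Rivera-Lopez~\cite{FRL}.

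Each window of length $r$ has the law of $\sigma_r$, and disjoint windows are independent. So $\omega_r(\pi,\sigma_n)$ has mean $\E\rho(\pi,\Gamma)$ and variance $O(r/n)$. By Proposition~\ref{propChoose} and Theorem~\ref{thmRandom}, $\Gamma$ represents a scalable limit $\Xi$ of separable permutations, and $\Xi_{2413}=0<\Xi_{2143}$.

In a paintbox permuton, however, these two densities are equal. Indeed, once we know which sample points lie in which components, the inverse of the pattern is uniform subject to certain ascents and descents, and the inverses of $2413$ and $2143$ have the same descent set. So $\Xi$ is not represented by a random paintbox permuton, which answers (Q2).
\end{example}

\begin{example}\label{exOsc}
Let $m_i=4^i$, and let $X=\sum_i d_i/(m_1\cdots m_i)$, with independent digits $d_i$ uniform on $\{0,\dots,m_i-1\}$. Obtain $Y$ by replacing $d_i$ with $m_i-1-d_i$ for all odd $i$. The law $\Gamma$ of $(X,Y)$ is a limit of separable permutations. Let $\delta_i=2^i/(m_1\cdots m_i)$. Two random points in a random strip of width $\delta_i$ first differ in digit $i$ with probability $1-O(2^{-i})$. So $\omega_{\delta_i}(21,\Gamma)$ tends to $1$ for odd $i$ and to $0$ for even $i$. By Proposition~\ref{propSample}, (C2) is false.
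\end{example}

\section{Independence of limits in permutation classes}\label{sectClasses}

Let $\sigma\in S_n$. A \emph{level} is an integer $i$ with $1\le2^i\le n$. At level $i$, cut the positions into consecutive \emph{columns} of length $2^i$, of which the last may be incomplete, and cut the values into \emph{rows} in the same way. A \emph{cell} is the set of points of $\sigma$ in a given row and column. For a uniform position $x$, let $X_i$ be the column containing $x$, and let $Y_i$ be the row containing $\sigma(x)$. We write $H$ for entropy, with natural logarithms.

Suppose that $\sigma$ avoids $\tau\in S_\ell$. By the Marcus--Tardos theorem~\cite{MT}, an $N\times N$ zero-one matrix avoiding the permutation matrix of $\tau$ has at most $cN$ ones, and by Fox~\cite{Fox} we may take $c=2^{O(\ell)}$. Apply this to the matrix of nonempty cells at level $h$. The expected number of nonempty cells in $X_h$ is at most $2c$, so
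\begin{equation}\label{eqEntropy}
H(Y_h\mid X_i)\le H(Y_h\mid X_h)\le\Lambda:=\log(2c)=O(\ell)\qquad\text{for all }i\le h.
\end{equation}

\subsection{Avoiding a separable pattern}

We begin with the separable case, where the argument is simpler and gives polynomial bounds.

\begin{thm}\label{thmSep}
There is an absolute constant $A$ with the following property. Suppose that $\sigma\in S_n$ avoids a separable permutation of length $\ell$. Let $k\ge2$, $0<\eps<1$ and $R=Ak^2/\eps$. Then there are numbers $1=s_0\le\dots\le s_M=n$ with $M\le A\ell^2k^3/\eps^3$, and random tiered permutons $T_1,\dots,T_M$, such that
\[
\sum_{\pi\in S_k}\big|\rho_r(\pi,\sigma)-\E\rho(\pi,T_j)\big|\le\eps\qquad\text{whenever } Rs_{j-1}\le r\le s_j/R.
\]
The same inequality holds with $\omega_r$ in place of $\rho_r$.
\end{thm}

\begin{proof}
Let $\zeta_0=1$, and let $\zeta_{d+1}$ be $\zeta_d\oplus\zeta_d$ for even $d$ and $\zeta_d\ominus\zeta_d$ for odd $d$. If $\zeta_d$ contains two permutations, then $\zeta_{d+2}$ contains their direct sum and their skew sum. So $\zeta_{2\ell}$ contains every separable permutation of length $\ell$. Define the \emph{rank} of a nonempty cell to be the greatest $d$ for which it contains $\zeta_d$. Every rank is less than $2\ell$.

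Suppose that a cell of rank $d$ has two subcells at a common level, in different rows and columns, which also have rank $d$. Since the cell avoids $\zeta_{d+1}$,
\begin{equation}\label{eqParity}
\text{these subcells form a decreasing pair if $d$ is even, and an increasing pair if $d$ is odd.}
\end{equation}

Let $\eta$ be a small constant multiple of $\eps/k$. Let $d_i$ be the rank of the cell $(X_i,Y_i)$, which is nondecreasing in $i$. Divide the levels into intervals according to the value of $\lfloor\E d_i/\eta\rfloor$. Subdivide each of these, with top level $h$ say, according to the value of $\lfloor H(Y_h\mid X_i)/\eta^2\rfloor$, which is also nondecreasing in $i$. By \eqref{eqEntropy}, this gives $M=O(\ell^2/\eta^3)$ intervals.

Let the $j$th interval be $[a,b]$, with $h\ge b$ as above. Put $s_{j-1}=2^a$ and $s_j=\min(2^{b+1},n)$. Then
\begin{equation}\label{eqQuiet}
\P[d_a\ne d_h]\le\eta,\qquad H(Y_h\mid X_b)-H(Y_h\mid X_a)\le\eta^2.
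\end{equation}
We define $T_j$ as a function of $X_b$. It has a tier of height $\P[Y_h=y\mid X_b]$ for each row $y$ at level $h$, in their natural order. The tier is decreasing if the cell $(X_h,y)$ has even rank, and increasing otherwise.

Let $Rs_{j-1}\le r\le s_j/R$. Choose $x_0\in[n]$ uniformly, and then choose $x_1,\dots,x_k$ independently and uniformly from the next $\lfloor r/2^a\rfloor$ columns at level $a$. Abandon the experiment unless these columns are complete and lie in the same level-$b$ column $J$ as $x_0$. It is abandoned with probability $O(1/R)$. Up to $O(k^2/R)$ in total variation, $\{x_0,\dots,x_{k-1}\}$ is the random set defining $\rho_r$, and $\{x_1,\dots,x_k\}$ is the one defining $\omega_r$. Each $x_i$ takes any given value with probability at most $1/n$.

Given their level-$a$ columns, the $x_i$ are independent and uniform in those columns. By \eqref{eqQuiet} and Pinsker's inequality, the laws of $Y_h$ given $X_a$ and given $X_b$ have mean total variation distance at most $\eta$. So, with failure probability $O(k\eta)$, we can couple the level-$h$ rows of the sampled points with labels which, given $J$, are independent of the columns and of each other, and have the law of $Y_h$ given $X_b=J$.

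Outside a further event of probability $O(k\eta+k^2/R)$, each point has $d_a=d_h$, and no two points share a row or column at level $a$. By \eqref{eqParity}, points with the same label are then ordered in the direction of the corresponding tier. Points with different labels are ordered by their labels. This is exactly the rule that generates a $T_j$-random permutation. The total error is $O(k\eta+k^2/R)$, which is at most $\eps$ for suitable constants.
\end{proof}

\subsection{The structure of a proper class}

The \emph{substitution} $\alpha[\beta]$ replaces each point of the permutation $\alpha$ by a copy of $\beta$. It is associative, so we write $\alpha[\beta][\gamma]$ for $\alpha[\beta[\gamma]]$. We need to perform substitution in several tiers at once.

A \emph{$t$-bundle} is a list $\alpha=(\alpha_1,\dots,\alpha_t)$ of permutations of a common length $|\alpha|$. Substitution, and restriction to a set of positions, are applied to bundles componentwise. For a word $u\in[t]^{|\alpha|}$, the \emph{weave} $W_u(\alpha)$ is the pattern of the sequence of pairs
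\[
\big(u_x,\ \alpha_{u_x}(x)\big),\qquad x=1,\dots,|\alpha|,
\]
in lexicographic order. Thus position $x$ is sent to tier $u_x$, and tier $e$ is ordered by $\alpha_e$. For a probability vector $p$ on $[t]$, let $W_p(\alpha)$ be the random weave in which the letters of $u$ are independent with law $p$.

A bundle \emph{fits} $\C$ if all its weaves are in $\C$. It is \emph{iterable} if $\alpha,\ \alpha[\alpha],\ \alpha[\alpha][\alpha],\dots$ all fit $\C$. We call $t$-bundles $\alpha^1,\dots,\alpha^q$ \emph{jointly iterable} if $\gamma=\alpha^1[\alpha^2]\cdots[\alpha^q]$ is iterable. Everything obtained from them by substitution and restriction then fits $\C$, since it is a restriction of an iterate of $\gamma$.

If $\C$ omits $\tau\in S_\ell$, then an iterable $t$-bundle of length at least $2$ has $t<\ell$, since otherwise $u$ could contain $\tau$. For $\C=\Av(\tau)$, iterability is a finite condition: the $(\ell-1)$-fold iterate must fit. To see this, write positions in an iterate as strings of digits. Among $\ell$ such strings, first differences occur in at most $\ell-1$ places, and the other digits can be deleted.

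The next theorem says, for $q=1$, that at all but boundedly many levels almost every column resembles a random weave of an iterable bundle. For larger $q$ it says that the same tiers, with the same heights, serve for several levels at once.

\begin{thm}\label{thmStructure}
Let $\C$ be a proper class, let $q,k\ge1$ and let $\eps>0$. For every sufficiently large $m$, there is an $M$ for which the following holds.

Let $\sigma\in\C$, and let $G_1,\dots,G_M$ be lists of $q$ levels, with every level in $G_j$ above every level in $G_{j+1}$. Then one of these lists, $(i_1,\dots,i_q)$, has the following property. For all but a proportion $\eps$ of the positions $x$, there exist $t$, a probability vector $p$ on $[t]$, and jointly iterable $t$-bundles $\alpha^1,\dots,\alpha^q$ of length $m$, such that
\[
\big|\rho(\pi,\sigma(X_{i_s}))-\E\rho(\pi,W_p(\alpha^s))\big|\le\eps\qquad\text{for all }s\in[q]\text{ and }\pi\in S_k.
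\]
\end{thm}

\begin{proof}
We first find a range of levels over which the tiers neither split nor become unevenly interleaved. Within that range we find levels at which small regions contain all the short bundles that large regions do. A bundle sampled between those levels must be iterable.

\medskip\noindent\textbf{Constants.}
Let $m$ be large and $\delta>0$ small. There are finitely many $t$-bundles of length $m^q$ with $t\le1/\delta$. So we can choose $Q$ such that any one of them is iterable provided that its iterates of length at most $Q$ fit $\C$. Let $B$ be the number of $t$-bundles of length at most $Q$ with $t\le1/\delta$. Next choose $\eta$ small and $L$ large, then $N\ge2+2B/\eta$, and finally $M$.

\medskip\noindent\textbf{Choosing levels.}
Consider the top levels of the lists $G_{L+1},G_{2(L+1)},\dots$. Label a pair $a>b$ of these by $\lfloor H(Y_a\mid X_b)/\eta\rfloor$. By \eqref{eqEntropy}, the number of labels is bounded. So, if $M$ is large enough, Ramsey's theorem gives levels $a_0>\dots>a_N$ among them for which the entropies $H(Y_{a_i}\mid X_{a_j})$, $i<j$, are all within $\eta$ of each other. Note that $2^{a_0}\le2^{-L}|\sigma|$, and that the list with top level $a_j$ lies in $[a_{j+1}+L,a_j]$.

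Call $U=Y_{a_0}$ the \emph{colour} of $x$, and call $X_{a_1}$ and $X_{a_N}$ its \emph{coarse} and \emph{fine} columns. Since $U$ is a function of $Y_{a_{j-1}}$, we have
\begin{equation}\label{eqRamsey}
H(U\mid X_{a_1})-H(U\mid X_{a_N})\le\eta,\qquad H(Y_{a_{j-1}}\mid U,X_{a_j})\le\eta\quad(2\le j\le N).
\end{equation}

\medskip\noindent\textbf{Transversals.}
In a given coarse column, let $c_1<\dots<c_t$ be the colours of conditional probability at least $\delta$, so that $t\le1/\delta$. Let $p$ be proportional to their probabilities, and let $\lambda$ be the total probability of the other colours. Applying Markov's inequality to the negative logarithm of the conditional probability of the colour gives
\[
\P[t=0]\le\E\lambda\le\Lambda/\log(1/\delta).
\]
Let $\theta$ be the total variation distance between the laws of $U$ given the fine column and given the coarse column. By \eqref{eqRamsey} and Pinsker's inequality, $\E\theta\le\sqrt\eta$.

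A \emph{transversal} is a list of positions $z=(z_1,\dots,z_t)$ in one fine column, where $z_e$ has colour $c_e$. Transversals in distinct fine columns of a coarse column \emph{form} a $t$-bundle, whose $e$th component is the pattern of $\sigma$ on their $e$th entries. The colours are disjoint intervals of values, so every weave of this bundle is a pattern of $\sigma$. Hence the bundle fits $\C$.

Let $J$ be a column at a level between $a_N$ and $a_1$, and let $\theta_J$ be the mean of $\theta$ over $J$. To sample a transversal in $J$, choose a uniform position of $J$. Then, in its fine column, choose for each $e$ a uniform position $z_e$ of colour $c_e$, leaving $z_e$ undefined if there is none.

If we did this for just one colour, drawn independently from the colour distribution of the coarse column, the outcome would be within $\theta_J$ of uniform on $J$ in total variation. Each $c_e$ would be drawn with probability at least $\delta$. So, for any set $F$ of positions,
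\begin{equation}\label{eqTrans}
\P[\text{some $z_e$ is undefined or lies in $F$}]\le\frac1\delta\Big(\frac{|F\cap J|}{|J|}+\theta_J\Big).
\end{equation}
For the same reason, if $e$ is drawn with law $p$, then $z_e$ is within $\theta_J+\lambda$ of uniform on $J$.

\medskip\noindent\textbf{Stability.}
The \emph{box} of a transversal at a level $a\in[a_N,a_1]$ consists of all transversals in the same level-$a$ column whose $e$th entries lie in the same level-$a$ row as its own, for every $e$. The \emph{profile} of a box is the set of bundles of length at most $Q$ formed by its members.

The profile of the box of a given transversal grows with the level, so it changes at most $B$ times. There are thus at most $2B$ values of $j\in[2,N-1]$ for which its profiles at levels $a_{j+1}$ and $a_{j-1}$ differ. For uniform $x$, the law of a transversal sampled in $X_i$ does not depend on $i$. So we can fix $j$ such that this transversal is defined and has different profiles at these two levels with probability at most $2B/(N-2)\le\eta$. Call a transversal \emph{stable} if the two profiles agree. Let $(i_1,\dots,i_q)$ be the list with top level $a_j$.

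Choose $x$ uniformly and, for each $s\in[q]$, sample $m$ independent transversals in $X_{i_s}$. We claim that, outside an event of probability
\begin{equation}\label{eqFail}
\E\lambda+O\big(qm^2\delta^{-2}(\sqrt\eta+2^{-L})\big),
\end{equation}
we have $t\ge1$ and the following hold.
\begin{itemize}
\item[(i)] All $qm$ transversals are defined and stable.
\item[(ii)] They all have the same box at level $a_{j-1}$.
\item[(iii)] No two transversals sampled for the same $s$ share a column or a row at level $a_{j+1}$.
\end{itemize}
For (i), use the choice of $j$ and \eqref{eqTrans} with $F$ empty. For (ii), recall that a random variable differs from its most likely value with probability at most its entropy. So, by \eqref{eqRamsey}, $Y_{a_{j-1}}$ is a function of $(U,X_{a_j})$ outside a set $F$ of at most $\eta|\sigma|$ positions. All the transversals lie in the column $X_{a_j}$, so it suffices to average \eqref{eqTrans} for this $F$.

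For (iii), the column $X_{i_s}$ is complete except with probability at most $2^{-L}$. If it is complete, any one row or column at level $a_{j+1}$ contains at most a proportion $2^{-L}$ of its points. This bounds the probability of sharing a column. For rows, condition on one transversal and apply \eqref{eqTrans} to another, with $F$ the set of positions in the $t$ rows of the first. This proves the claim.

\medskip\noindent\textbf{Iterability.}
Suppose that (i)--(iii) hold. Let $\alpha^s$ be the bundle formed by the $s$th sample, and let $P$ be the profile of the common box in (ii). Let $\beta\in P$ with $m|\beta|\le Q$. By stability, $\beta$ is formed inside the level-$a_{j+1}$ box of each of the $m$ transversals. By (iii), these $m$ copies together form $\alpha^s[\beta]$. They lie in the common box, so $\alpha^s[\beta]\in P$.

Starting from the bundle of length $1$, it follows that $P$ contains every iterate of $\alpha^1[\alpha^2]\cdots[\alpha^q]$ of length at most $Q$. These iterates fit $\C$, so by the choice of $Q$ the bundles are jointly iterable.

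\medskip\noindent\textbf{Densities.}
Fix $s$ and $\pi$, and put $J=X_{i_s}$. Given the $s$th sample, choose $k$ of its $m$ transversals uniformly, and choose an entry from each independently with law $p$. Let $V$ be the conditional probability that this gives $k$ distinct positions forming $\pi$, with $V=0$ if $t=0$. When (i)--(iii) hold, $V=\E\rho(\pi,W_p(\alpha^s))$, the expectation being over the weave.

Given $J$, the variable $V$ is a $U$-statistic of order $k$ with values in $[0,1]$, so its variance is at most $k/m$. By the remark following \eqref{eqTrans}, its mean is within $k(\theta_J+\lambda)+k^2/|J|$ of $\rho(\pi,\sigma(J))$. Since $i_s\ge L$, we have $\E[1/|J|]\le2^{1-L}$, and therefore
\[
\E\big|V-\rho(\pi,\sigma(J))\big|\le\sqrt{k/m}+k\sqrt\eta+\frac{k\Lambda}{\log(1/\delta)}+2^{1-L}k^2.
\]
With the constants chosen in the stated order, both this bound and \eqref{eqFail} are as small as we wish. Markov's inequality and a union bound over the $q\cdot k!$ pairs $(s,\pi)$ complete the proof.
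\end{proof}

\subsection{Independence of scale limits}

We can now say which limits are independent. Call a vector $w=(w^s_\pi)$, indexed by $s\in[q]$ and by all patterns $\pi$, \emph{woven in $\C$} if it is a coordinatewise limit of vectors
\begin{equation}\label{eqWoven}
\big(\E\,\omega_{r_s}(\pi,W_p(\alpha^s))\big)_{s,\pi},\qquad \alpha^1,\dots,\alpha^q\text{ jointly iterable},
\end{equation}
in which $r_s\to\infty$ and $r_s/|\alpha^s|\to0$ for each $s$. The next theorem applies to every $\Av(\tau)$, since no permutation is both a direct sum and a skew sum.

\begin{thm}\label{thmIndep}
Let $\C$ be a proper class that is closed under direct sums or under skew sums. A set of scale limits is independent in $\C$ if and only if, for every finite list $\Xi^1,\dots,\Xi^q$ of its members, the vector $w$ of their window densities lies in the closed convex hull of the vectors woven in $\C$.
\end{thm}

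\begin{proof}
Let $\mathcal W_D$ be the closure of the set of vectors \eqref{eqWoven} with $D\le r_s\le|\alpha^s|/D$ for all $s$. These compact sets decrease to the set of woven vectors. A continuous linear functional that strictly separates $w$ from their intersection also separates it from some $\mathcal W_D$. So the stated condition says that $w$ lies in the closed convex hull of $\mathcal W_D$ for every $D$.

\medskip\noindent\textbf{Necessity.}
Fix $k$ and $\eps$, and let $D\ge1/\eps$ be a large power of $2$. The function $\Gamma\mapsto\omega_{1/D}(\pi,\Gamma)$ is uniformly continuous, and long samples approximate a permuton uniformly. So there is a $k'$ such that
\begin{equation}\label{eqLinear}
\Big|\omega_{|\psi|/D}(\pi,\psi)-\sum_{\varphi\in S_{k'}}\rho(\varphi,\psi)\,\omega_{1/D}(\pi,\mu_\varphi)\Big|\le\eps
\end{equation}
for all $\pi$ with $|\pi|\le k$ and all sufficiently long permutations $\psi$. Take a large $m$ and the corresponding $M$ from Theorem~\ref{thmStructure}, with parameters $q$, $k'$ and $\eps/k'!$.

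Choose scaling functions $f_1\gg\dots\gg f_{qM}$ whose values are powers of $2$, and assign $\Xi^1,\dots,\Xi^q$ to them cyclically. Let $\sigma$ be a late term of a sequence in $\C$ with these limits. Apply Theorem~\ref{thmStructure} to the levels $\log_2(Df_i(|\sigma|))$, grouped into consecutive lists of $q$, to obtain $(i_1,\dots,i_q)$.

Only a proportion $O(1/D)$ of the windows of length $2^{i_s}/D$ fail to lie in a complete column at level $i_s$. So $w^s_\pi$ is within $O(\eps)$ of the mean over $x$ of $\omega_{2^{i_s}/D}(\pi,\sigma(X_{i_s}))$. Apply \eqref{eqLinear} both to $\sigma(X_{i_s})$ and to the weaves of $\alpha^s$. In the coordinates with $|\pi|\le k$, we find that $w$ is within $O(\eps)$ of an average of vectors \eqref{eqWoven} with $r_s=m/D$. These belong to $\mathcal W_D$ once $m\ge D^2$. As $k$ and $\eps$ are arbitrary and $D$ is arbitrarily large, the condition follows.

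\medskip\noindent\textbf{Sufficiency.}
By Proposition~\ref{propWindow} and a diagonal argument, it is enough to treat finitely many scales $f_1\gg\dots\gg f_h$, with $\Xi^{s_i}$ assigned to $f_i$. Given $k$ and $\eps$, we must find arbitrarily long $\sigma\in\C$ such that $\omega_{f_i(|\sigma|)}(\pi,\sigma)$ is within $\eps$ of $w^{s_i}_\pi$ whenever $|\pi|\le k$.

First take a single vector \eqref{eqWoven} with $D\le r_s\le|\alpha^s|/D$. Substitution and restriction generate bundles of every length from $\alpha^1,\dots,\alpha^q$. For large $n$, use such bundles $\kappa_0,\dots,\kappa_h$ to form
\[
\beta=\kappa_0[\alpha^{s_1}][\kappa_1][\alpha^{s_2}]\cdots[\alpha^{s_h}][\kappa_h].
\]
Let $\beta_i=\kappa_i[\alpha^{s_{i+1}}]\cdots[\kappa_h]$ be the bundle substituted into $\alpha^{s_i}$. Since $f_i\gg f_{i+1}$ and $f_h\gg1$, we can choose the lengths of $\kappa_h,\dots,\kappa_1$ in turn so that $|\beta_i|\sim f_i(n)/r_{s_i}$. Choose $\kappa_0$ so that $|\beta|\ge n$, and restrict $\beta$ to its first $n$ positions. It fits $\C$.

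With probability $1-O(1/D)-o(1)$, a window of length $f_i(n)$ lies in one copy of $\alpha^{s_i}[\beta_i]$. Apart from a proportion $O(1/D)+o(1)$ of its points, it consists of $r_{s_i}$ consecutive copies of $\beta_i$. A random $k$-set in it meets $k$ different copies with probability $1-O(k^2/D)$. Hence
\[
\E\,\omega_{f_i(n)}(\pi,W_p(\beta))=\E\,\omega_{r_{s_i}}(\pi,W_p(\alpha^{s_i}))+O(k^2/D)+o(1).
\]
Disjoint windows of $W_p(\beta)$ are independent, so the variances tend to zero. Some single weave therefore satisfies all these finitely many estimates.

Finally, take $D$ large, and approximate $w$ in the relevant coordinates by a finite convex combination of such vectors, with positive weights $\lambda_e$. Carry out the construction for each, restricting to about $\lambda_en$ positions so that the lengths total $n$. The direct or skew sum of the resulting weaves lies in $\C$ and has the required densities, since a vanishing proportion of windows meet two summands.
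\end{proof}

Our last theorem collects the consequences for arbitrary classes.

\begin{thm}\label{thmDich}
For a permutation class $\C$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\C$ omits some separable permutation.
\item[\textup{(b)}] No two distinct scale limits are independent in $\C$.
\item[\textup{(c)}] Every scalable limit of a sequence in $\C$ is represented by a random tiered permuton.
\item[\textup{(d)}] For every permuton $\Gamma$ that is the global limit of a sequence in $\C$, a $\Gamma$-random sequence is almost surely scalably convergent.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\C$ contains every separable permutation. Examples~\ref{exRec} and~\ref{exOsc} show that (c) and (d) fail. Increasing and decreasing permutations are jointly iterable $1$-bundles in the class of separable permutations. So, by Theorem~\ref{thmIndep}, the increasing and decreasing limits are independent there, and (b) fails.

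Now suppose that $\C$ omits a separable $\tau\in S_\ell$. Fix $k$ and $\eps$. Let $R$ be as in Theorem~\ref{thmSep}, and let $M$ be its upper bound on the number of ranges. Consider any $2M+4$ widths $r_1>r_2>\cdots$ in $[1,|\sigma|]$ with successive ratios greater than $R^2$. Each interval $(s_j/R,Rs_j)$ meets at most two of the intervals $[r_{i+1},r_i]$. So some consecutive pair of widths lies in a single range of that theorem. At both widths, the densities are within $\eps$ of those of the same random tiered permuton.

It follows that two limits with $|\Xi_\pi-\Xi'_\pi|>2\eps$ for some $\pi\in S_k$ cannot be assigned alternately to $2M+4$ scales. This proves (b).

If $\sigma_j\to\Gamma$, then $\omega_{\delta|\sigma_j|}(\pi,\sigma_j)\to\omega_\delta(\pi,\Gamma)$. The same observation shows that $\omega_\delta(\pi,\Gamma)$ cannot oscillate by more than $2\eps$ as $\delta\to0$. So it converges, and Proposition~\ref{propSample} gives (d).

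Finally, a scalable limit of a sequence in $\C$ is represented by a random permuton $\Gamma$, by Theorem~\ref{thmRandom}. By the observation, for each $k$ its expected length-$k$ densities, and hence also its shorter ones, are arbitrarily close to those of a random tiered permuton. So $\Gamma$ is a limit in distribution of random tiered permutons. By Theorem~\ref{thmPaint}, it is almost surely a paintbox permuton. Also, $\rho(\tau,\Gamma)=0$ almost surely. This forces $U_+\cup U_-$ to have full measure and fewer than $\ell$ components, so $\Gamma$ is tiered. This proves (c).
\end{proof}

\subsection{Examples}

\begin{example}
Let $\C=\Av(1324)$. The iterates of a non-monotone permutation contain every separable permutation, so each component of an iterable bundle is monotone. Four tiers produce $1324$, as do two increasing tiers. Three tiers produce it if the bottom or top tier is increasing, or if the middle tier is decreasing. So Theorem~\ref{thmStructure} shows that, at all but a bounded number of levels, almost every column of any $1324$-avoiding permutation is close to a permuton with three tiers, possibly of height zero. From the bottom, these are decreasing, increasing and decreasing.
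\end{example}

\begin{example}
Let $\C=\Av(13524)$, and note that $13524=1\oplus2413$ is contained in $2413[2413]$. Each component of an iterable bundle therefore avoids $2413$. So, at all but a bounded number of levels, almost every column is close to a random weave of at most four $2413$-avoiding permutations. Conversely, $\Av(2413)$ is closed under substitution, so any list of its members is jointly iterable. By Theorem~\ref{thmIndep}, the set of all scale limits of $2413$-avoiding permutations is independent in $\C$.
\end{example}

\end{document}
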